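\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\msc}{\mathfrak m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The frozen range of the tridiagonal model\\ for Dyson Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

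\begin{document}
\maketitle

\begin{abstract}
We study the $n\times n$ Jacobi matrix whose eigenvalues follow stationary $\beta$-Dyson Brownian motion and whose spectral weights are constant in time. Holcomb and Paquette showed that an upper corner of bounded order stops moving as $n\to\infty$. We find the limiting evolution at every position $1\le k\le n$ along the diagonal, for every $\beta>0$. The entries near position $k$ are frozen exactly when $k=o(n/\sqrt{\log n})$. When $k\sim\kappa n/\sqrt{\log n}$ they converge to a Gaussian field in which the correlation of an entry at two distinct times is
\[
\frac1\pi\int_0^\pi\exp\Bigl(-\frac{\kappa^2}{\beta\sin^4\theta}\Bigr)\,d\theta .
\]
Beyond this scale, down to the last entry, their values at distinct times are asymptotically independent. We also show that a corner of order $n/(\log n)^{40}$ is frozen in operator norm, uniformly on compact time intervals if $\beta>1$.
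\end{abstract}

\tableofcontents

\section{Introduction}

The particle system of Dyson \cite{Dyson}, with parameter $\beta>0$ and potential $V(x)=2x^2$, is
\begin{equation}\label{eq:DBM}
d\lambda_{i,t}=\sqrt{\tfrac2\beta}\,dB_{i,t}-\Bigl(2\lambda_{i,t}-\sum_{j\ne i}\frac1{\lambda_{i,t}-\lambda_{j,t}}\Bigr)dt,\qquad 1\le i\le n,
\end{equation}
for independent Brownian motions $B_i$. The particles do not collide if $\beta\geq1$. For $\beta<1$ we use the ordered solution of C\'epa and L\'epingle \cite{CL}. The invariant law is the Gaussian $\beta$-ensemble, with density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^\beta e^{-\beta\sum\lambda_i^2}$.

A Jacobi matrix is determined by its eigenvalues and its spectral weights $q_i^2$, the squared first coordinates of its unit eigenvectors. Dumitriu and Edelman identified the matrix attached to the $\beta$-ensemble.

\begin{proposition}[Dumitriu--Edelman \cite{DE}]\label{prop:DE}
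Let the eigenvalues of $A$ have the law above, and let the spectral weights be an independent $\operatorname{Dirichlet}(\frac\beta2,\dots,\frac\beta2)$ vector. Then the diagonal and superdiagonal entries are independent, with $A_{k,k}\sim\mathcal N(0,\frac1{2\beta})$ and $A_{k,k+1}\sim\chi_{\beta(n-k)}/(2\sqrt\beta)$.
\end{proposition}

This model underlies the bulk and edge limits for general $\beta$ \cite{VV,RRV}. Holcomb and Paquette \cite{HP} put it in motion. In their \emph{frozen spectral weight model} the eigenvalues solve \eqref{eq:DBM} and the weights are constant. Their main asymptotic result \cite[Theorem 2]{HP} gives the limit of a principal submatrix of bounded order, and in the stationary case that limit is constant in time. Edelman, Jeong and Nissim \cite{EJN} tridiagonalized the GOE process, in which the weights move as well, and obtained Ornstein--Uhlenbeck limits, again for a corner of bounded order. For a single sample covariance matrix, Ding and Trogdon \cite{DT} expanded the first $n^{1/6-\epsilon}$ Jacobi coefficients to first order in the spectral measure.

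Since the eigenvalues move, the whole matrix cannot be constant. The question addressed here is how far the frozen corner extends, and what lies beyond it.

\subsection{Notation}

Throughout, $A_t$ is the stationary frozen spectral weight model, so that $A_t$ has the law of Proposition \ref{prop:DE} for each $t$. Time is the last subscript, and we drop it in statements about a single time. We arrange the normalized entries in one sequence,
\[
\xi_{2k-1,t}=\sqrt{2\beta}\,A_{k,k,t},\qquad \xi_{2k,t}=\sqrt{8\beta}\,\bigl(A_{k,k+1,t}-\tfrac12\sqrt{n-k}\bigr),
\]
and put $\xi_{m,t}=0$ unless $1\le m\le 2n-1$. At a fixed time these variables are independent and uniformly subgaussian, and for $m\geq1$ they tend to standard Gaussians as $2n-m\to\infty$. The upper left $M\times M$ block of $A$ is $A^{[M]}$. For a random variable, $\|\cdot\|_p$ is the $L^p$ norm. Constants may depend on $\beta$.

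\subsection{Goals and Results}

Our goal is to describe the limit at every position in the matrix. For $0\le\kappa<\infty$ and $j\in\Z$ set
\[
C_\kappa(j)=\frac1\pi\int_0^\pi\cos(j\theta)\exp\Bigl(-\frac{\kappa^2}{\beta\sin^4\theta}\Bigr)\,d\theta .
\]

\begin{theorem}\label{thm:main}
Let $\beta>0$, and let $k=k(n)\in\{1,\dots,n\}$ satisfy $k\sqrt{\log n}/n\to\kappa\in[0,\infty]$. Fix $R\geq1$ and put $\Xi_t=(\xi_{2k+j,t})_{|j|\le R}$.
\begin{enumerate}
\item[(i)] If $\kappa=0$, then $\sup_{t\ge0}\E|\Xi_t-\Xi_0|^2\to0$.
\item[(ii)] If $0<\kappa<\infty$, the finite-dimensional distributions of $(\Xi_t)_{t\ge0}$ converge to those of the centered Gaussian field $(\xi^\infty_{j,t})$ with
\[
\E\,\xi^\infty_{j,t}\,\xi^\infty_{j',t'}=\begin{cases}\delta_{j,j'},&t=t',\\ C_\kappa(j-j'),&t\ne t'.\end{cases}
\]
\item[(iii)] If $\kappa=\infty$ and $t_1,\dots,t_p$ are distinct, then $\Xi_{t_1},\dots,\Xi_{t_p}$ are asymptotically independent: their joint characteristic function differs from the product of the marginal ones by $o(1)$.
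\end{enumerate}
\end{theorem}

Part (iii) includes the bottom corner, where the entries are not Gaussian. Passing to subsequences and using uniform integrability, we get one formula for the whole diagonal and the exact size of the frozen corner.

\begin{corollary}\label{cor:main}
For every $\beta>0$ and $t>0$,
\[
\max_{1\le k\le n}\Bigl|\operatorname{Corr}(A_{k,k,0},A_{k,k,t})-C_{k\sqrt{\log n}/n}(0)\Bigr|\to0 .
\]
Moreover $M^{-1}\E\|A_t^{[M]}-A_0^{[M]}\|_{\mathrm{HS}}^2\to0$ if and only if $M=o(n/\sqrt{\log n})$.
\end{corollary}

At the cost of a power of $\log n$, all entries of the corner can be controlled at once.

\begin{theorem}\label{thm:uniform}
Let $M\le n/(\log n)^{40}$. For every $\beta>0$ and $t>0$, $\|A_t^{[M]}-A_0^{[M]}\|_{\mathrm{op}}\to0$ in probability. If $\beta>1$, then for every $T>0$,
\[
\sup_{0\le t\le T}\|A_t^{[M]}-A_0^{[M]}\|_{\mathrm{op}}\to0\quad\text{in probability.}
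\]
\end{theorem}

By Theorem \ref{thm:main} the exponent $40$ cannot be lowered to $1/2$. We do not determine its best value, or whether the time-uniform statement holds for $\beta\le1$. The theorem in \cite{HP} is also stated for certain nonstationary initial data; our results concern the stationary case only.

The threshold arises as follows. For $k=o(n)$, the $k$th entry is close to a linear function of the weights, whose coefficients oscillate in the eigenvalues with frequency of order $k$. In units where the spectrum is $[-2,2]$, a bulk eigenvalue moves by about $\sqrt{\log n}/n$. The oscillations therefore lose their phase at $k\asymp n/\sqrt{\log n}$.

\subsection{Organization}

Section \ref{sec:flow} gives an integration by parts formula for the eigenvalues and a criterion for independence at distinct times. Section \ref{sec:deriv} differentiates the entries with respect to the spectral data. Section \ref{sec:lin} linearizes the entries in the weights when $k=o(n)$. Section \ref{sec:asym} proves the two theorems.

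\section{The stationary flow}\label{sec:flow}

Put $x_i=2\lambda_i/\sqrt n$ and $J=2A/\sqrt n$, with diagonal entries $b_k$ and off-diagonal entries $a_k$. With $\alpha_k=\sqrt{1-k/n}$,
\[
\xi_{2k-1}=\sqrt{\beta n/2}\;b_k,\qquad \xi_{2k}=\sqrt{2\beta n}\,(a_k-\alpha_k),\qquad \E a_k^2=\alpha_k^2 .
\]
On the chamber $x_1<\dots<x_n$, the vector $x$ has density proportional to $e^{-H}$ and generator $\cL$, where
\[
H=\frac{\beta n}4\sum_ix_i^2-\beta\sum_{i<j}\log(x_j-x_i),\qquad \cL=\frac4{\beta n}(\Delta-\nabla H\cdot\nabla).
\]
Write $q_i^2=w_i/\sum_lw_l$ with $w_i$ independent $\operatorname{Gamma}(\beta/2,1)$ variables. Thus $J$ is a function of $(x,w)$, with spectral measure $\mu=\sum q_i^2\delta_{x_i}$. We write $\E_x$ for expectation over $x$ with $w$ fixed. Gradients are taken in $x$.

\subsection{Estimates on the eigenvalues}

Let $\rho$ be the semicircle law on $[-2,2]$, and define $\gamma_i=2\cos\vartheta_i$ by $\rho((-\infty,\gamma_i])=i/n$. Set
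\[
s(z)=\frac1n\sum_i\frac1{x_i-z},\qquad \msc(z)=\int\frac{d\rho(x)}{x-z}=\frac{-z+\sqrt{z^2-4}}2 .
\]
We use three results of Bourgade, Mody and Pain \cite[Theorem 1.1, Corollaries 1.5 and 1.9]{BMP}, valid for all $\beta>0$.
\begin{enumerate}
\item[(LL)] There is $\eta_*\in(0,1]$ such that $\|s(z)-\msc(z)\|_p\le C_p/(n\eta)$ for $z=E+\ii\eta$ with $|E|\le2$ and $0<\eta\le\eta_*$.
\item[(R)] For each $D$ there is $C$ such that, for large $n$ and with probability at least $1-n^{-D}$, we have $|x_i-\gamma_i|\le C(\log n)n^{-2/3}\hat\imath^{-1/3}$ whenever $\hat\imath=\min(i,n+1-i)\ge\log^2n$.
\item[(CLT)] Put $Y_i=n\sin\vartheta_i\sqrt{\beta/\log n}\,(x_i-\gamma_i)$. If $\gamma_i,\gamma_l$ stay away from $\pm2$ and from each other, then $(Y_i,Y_l)$ converges in law to a pair of independent standard Gaussians.
\end{enumerate}
Suppose that the functions $f_n$ are uniformly bounded, supported in $[-2,2]$, and have Lipschitz constants $o(n)$. Then
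\begin{equation}\label{eq:riemann}
\frac1n\sum_if_n(x_i)-\int f_n\,d\rho\to0\quad\text{in }L^1 .
\end{equation}
To see this, convolve $f_n$ with a Poisson kernel of width $\eta$, where $1/n\ll\eta\ll1/\operatorname{Lip}f_n$, and apply (LL). Also by (LL), the number of eigenvalues in an interval $I\subset[-2,2]$ with $1/n\le|I|\le\eta_*$ has $L^2$ norm at most $Cn|I|$. As the weights are independent of $x$, this gives
\begin{equation}\label{eq:muI}
\|\mu(I)\|_2\le C|I| .
\end{equation}

\subsection{Integration by parts}

For a smooth function $g$ whose derivatives grow at most polynomially, define
\[
v_g=\frac1n\sum_ig(x_i)\partial_{x_i},\qquad
\zeta_g=\frac\beta2\sum_ix_ig(x_i)-\frac\beta{2n}\sum_{i\ne j}\frac{g(x_i)-g(x_j)}{x_i-x_j}-\frac1n\sum_ig'(x_i).
\]
If $F$ is $C^1$ on the open chamber and $F,v_gF\in L^{3/2}$, then
\begin{equation}\label{eq:ibp}
\E_x[v_gF]=\E_x[\zeta_gF].
\end{equation}
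There are no boundary terms: $v_g\sum_{i<j}\log(x_j-x_i)$ is polynomially bounded, so one may cut off in this sum and in $|x|$. This is the loop equation, used for fluctuations by Johansson \cite{Johansson} and in combination with Stein's method in \cite{LLW}. For $g=(x-z)^{-1}$ we have
\begin{equation}\label{eq:zetaz}
\zeta_g=\tfrac{\beta n}2\bigl(s(z)^2+zs(z)+1\bigr)+\bigl(1-\tfrac\beta2\bigr)s'(z).
\end{equation}
For real $g$, differentiation shows that $v_g\zeta_g$ is $n^{-1}\zeta_{gg'}$ plus the bracket below. Hence
\begin{equation}\label{eq:hess}
\E\zeta_g^2=\E\Bigl[\frac\beta{2n}\sum_ig(x_i)^2+\frac\beta{2n^2}\sum_{i\ne j}\Bigl(\frac{g(x_i)-g(x_j)}{x_i-x_j}\Bigr)^2+\frac1{n^2}\sum_ig'(x_i)^2\Bigr].
\end{equation}

We choose $g$ as in Mermin--Wagner arguments \cite{MW}, so that it moves a chosen eigenvalue at small cost. See \cite{ChL} for a use of localized translations in the one-dimensional log-gas. Given $|E|\le2$ and $1/n\le\eta_0<\eta_1\le\eta_*$ with $L=\log(\eta_1/\eta_0)\ge1$, define real functions $g,\tilde g$ by
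\[
\tilde g(x)+\ii g(x)=\frac1L\int_{\eta_0}^{\eta_1}\frac{d\eta}{x-E-\ii\eta},\qquad\text{so that}\qquad g(x)=\frac1{2L}\log\frac{(x-E)^2+\eta_1^2}{(x-E)^2+\eta_0^2}.
\]
We call $g$ the \emph{profile} with parameters $(E,\eta_0,\eta_1)$. It takes values in $[0,1]$, and
\begin{equation}\label{eq:profile}
g(x)\ge1-\frac1L\quad\text{if }|x-E|\le\eta_0,\qquad g(x)\le\frac1{2L}\log\Bigl(1+\frac{\eta_1^2}{(x-E)^2}\Bigr).
\end{equation}

\begin{lemma}\label{lem:profile}
The quantities $\E\zeta_g^2$, $\E\zeta_{\tilde g}^2$ and $\E\frac1n\sum_ig(x_i)^2$ are at most $C/L$.
\end{lemma}

\begin{proof}
Let $\mathbf g=\tilde g+\ii g$, $z=E+\ii\eta$, $z'=E+\ii\eta'$, and
\[
U=\frac1n\sum_i\frac1{(x_i-z)(x_i-\bar z')}=\frac{s(z)-\overline{s(z')}}{\ii(\eta+\eta')}.
\]
By (LL), $\|U\|_2\le C/(\eta+\eta')$. Reading the difference quotient as $\mathbf g'(x_i)$ when $i=j$,
\[
\frac1n\sum_i|\mathbf g(x_i)|^2=\frac1{L^2}\iint U\,d\eta\,d\eta',\qquad
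\frac1{n^2}\sum_{i,j}\Bigl|\frac{\mathbf g(x_i)-\mathbf g(x_j)}{x_i-x_j}\Bigr|^2=\frac1{L^2}\iint U^2\,d\eta\,d\eta'.
\]
Now use \eqref{eq:hess} and $\iint(\eta+\eta')^{-2}\,d\eta\,d\eta'\le L$.
\end{proof}

\subsection{Slow modes}

Let $\mathcal P_d$ be the space of symmetric polynomials in $x$ of degree at most $d$. The operator $\cL+2d$ maps $\mathcal P_d$ into $\mathcal P_{d-1}$, and $-\E[F\cL G]=\frac4{\beta n}\E[\nabla F\cdot\nabla G]$ for symmetric polynomials $F,G$. So $\cL=-2d$ on $\mathcal P_d\ominus\mathcal P_{d-1}$, the space of generalized Hermite polynomials of degree $d$ \cite{BF}. These spaces span $L^2$ because the law of $x$ has Gaussian tails. By It\^o's formula the semigroup $e^{t\cL}$ acts on them as $e^{-2dt}$.

Let $\cS_d$ be the set of real functions $G(x,w)$ with $G(\cdot,w)\in\mathcal P_d$ and $\E G^2\le1$. Then
\begin{equation}\label{eq:grad}
\E|\nabla G|^2\le\beta nd/2\qquad(G\in\cS_d).
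\end{equation}
Call a uniformly bounded sequence of functions $F=F_n(x,w)$ \emph{fast} if, for every $d$,
\[
\sup_{G\in\cS_d}|\E[FG]-\E F\,\E G|\to0 .
\]

\begin{lemma}\label{lem:indep}
If $F^1,\dots,F^p$ are fast and $t_1<\dots<t_p$, then $\E\prod_aF^a(x_{t_a},w)-\prod_a\E F^a\to0$.
\end{lemma}

\begin{proof}
If $F$ is fast, the projection of $F-\E F$ onto the span of $\cS_d$ tends to zero in $L^2$. On the orthogonal complement, $e^{t\cL}$ has norm at most $e^{-2dt}$. Hence $\|e^{t\cL}F-\E F\|_2\to0$ for $t>0$. Apply the Markov property of $(x_t,w)$ repeatedly.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $Z_m=\zeta_{x^{m-1}}$ for $m\geq1$. Each $Z_m$ has moments bounded uniformly in $n$. A uniformly bounded sequence $F$ is fast in either of the following cases.
\begin{enumerate}
\item[(a)] $\E_x[FQ]-\E F\,\E Q\to0$ in $L^2$ for every monomial $Q$ in $Z_1,Z_2,\dots$
\item[(b)] $F$ is a $C^1$ function of $x$ alone, and $v_gF\to0$ in $L^2$ for every polynomial $g$.
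\end{enumerate}
\end{lemma}

\begin{proof}
Write $v^m=v_{x^{m-1}}$. The function $v^mZ_{m'}$ is a polynomial in $1/n$ and the moments $\frac1n\tr J^a$. By the semicircle law it converges in every $L^p$ to a constant $\Gamma_{mm'}$. The identity $\E Z_m^{2p}=(2p-1)\E[Z_m^{2p-2}v^mZ_m]$ and H\"older's inequality bound the moments. Also $\Gamma_{mm'}=\lim\E Z_mZ_{m'}$, so $\Gamma$ is positive definite by \eqref{eq:hess}.

If $F$ is as in (b), then \eqref{eq:ibp} gives
\[
\E[FZ_mQ]=\sum_{m'}\Gamma_{mm'}\E[F\,\partial Q/\partial Z_{m'}]+o(1).
\]
This is the recursion for Gaussian moments. Thus $\E[FQ]=\E F\,\E Q(Z^\infty)+o(1)$, where $Z^\infty$ is centered Gaussian with covariance $\Gamma$. The same holds for $F=1$, so (b) implies (a).

Give $Z_m$ the weight $m$. Since $Z_m-\frac\beta2\tr J^m$ is a polynomial of smaller degree in the lower traces, the monomials $Q$ of weight at most $d$ span $\mathcal P_d$. Their Gram matrix has a positive definite limit. So for large $n$ each $G\in\cS_d$ is a sum $\sum_QW_Q(w)Q$ with $\|W_Q\|_2\le C_d$, and (a) implies that $F$ is fast.
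\end{proof}

\section{Derivatives of the entries}\label{sec:deriv}

Let $P_j$ be the monic and $p_j$ the orthonormal polynomials of $\mu$. The unit eigenvectors of $J$ are $\psi_i(j)=q_ip_{j-1}(x_i)$. With $N_j=\int P_j^2d\mu$ and $S_j=b_1+\dots+b_j$, we have $a_j^2=N_j/N_{j-1}$ and $P_j=x^j-S_jx^{j-1}+\cdots$. For $\Im z>0$ put
\[
\cD_z=\sum_i\frac{\partial_{x_i}}{x_i-z},\qquad R=(J-z)^{-1},\qquad \tau_j=\tr(J^{[j]}-z)^{-1}=-\frac{P_j'(z)}{P_j(z)} .
\]
Interlacing gives $|\tau_j-\tau_{j-1}|\le\pi/\Im z$. The first pair of formulas below is the Toda hierarchy \cite{Moser}. The second pair describes a nonisospectral flow of the kind studied in \cite{FG,HP}.

\begin{lemma}\label{lem:deriv}
For $1\le j<n$,
\begin{align}
w_i\partial_{w_i}\log a_j^2&=\psi_i(j+1)^2-\psi_i(j)^2,& w_i\partial_{w_i}S_j&=a_j\psi_i(j)\psi_i(j+1),\label{eq:dw}\\
\cD_z\log a_j&=\tau_{j-1}R_{j,j}-\tau_jR_{j+1,j+1},& \cD_zS_j&=\tau_j-(\tau_j+\tau_{j-1})a_jR_{j,j+1}.\label{eq:dx}
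\end{align}
\end{lemma}

\begin{proof}
We differentiate $N_j$ and the relation $\int P_jP_{j-1}d\mu=0$. The derivative of $P_j$ in any parameter has degree less than $j$. For the weights we may replace $\mu$ by $\sum w_i\delta_{x_i}$, and \eqref{eq:dw} follows at once. For the eigenvalues we get
\[
\cD_zN_j=2\int\frac{P_jP_j'}{x-z}\,d\mu,\qquad N_{j-1}\cD_zS_j=\int\frac{P_j'P_{j-1}+P_jP_{j-1}'}{x-z}\,d\mu .
\]
The function $(P_j'(x)+\tau_jP_j(x))/(x-z)$ is a polynomial of the form $\tau_jx^{j-1}+\cdots$. By orthogonality, the right sides equal $-2\tau_jN_jR_{j+1,j+1}$ and $N_{j-1}\bigl(\tau_j-(\tau_j+\tau_{j-1})a_jR_{j,j+1}\bigr)$.
\end{proof}

In terms of the normalized entries, \eqref{eq:dw} reads
\begin{equation}\label{eq:Pi}
w_i\partial_{w_i}\xi_m=\sqrt{\beta n/2}\;q_i^2\,\Pi_m(x_i),\qquad
\begin{aligned}\Pi_{2k-1}&=p_{k-1}(a_kp_k-a_{k-1}p_{k-2}),\\ \Pi_{2k}&=a_k(p_k^2-p_{k-1}^2),\end{aligned}
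\end{equation}
with $p_{-1}=0$.

\section{Linearization in the spectral weights}\label{sec:lin}

\subsection{Approximating the orthogonal polynomials}

For small $\delta>0$ let $\cB_\delta=\{2\cos\theta:\delta\le\theta\le\pi-\delta\}$. We always write $x=2\cos\theta$. Suppose that $m\le K$, where $K\geq2$ and $K/n$ is small compared with $\delta^2$. On $\cB_\delta$ define
\[
\theta_l=\arccos\frac x{2\alpha_l},\qquad \Phi_m=\sum_{l=1}^{m+1}\theta_{\lceil l/2\rceil},\qquad u_m=\frac{\sin\Phi_m}{\sin\theta}.
\]
For $l\le K$ we have
\begin{equation}\label{eq:phase}
\theta_l=\theta+O\Bigl(\frac K{n\delta}\Bigr),\qquad \theta_l-\theta_{l-1}=O\Bigl(\frac1{n\delta}\Bigr),\qquad \frac{d\Phi_m}{d\theta}=(m+1)\Bigl(1+O\Bigl(\frac K{n\delta^2}\Bigr)\Bigr).
\end{equation}
The next lemma is an elementary form of the transfer matrix analysis in \cite{VV,ABZ}.

\begin{lemma}\label{lem:poly}
There are $c,C>0$ with the following property. If $p\ge2$, $p^2\delta^{-4}\sqrt{K/n}\le c$, $m\le K$, and $I\subset\cB_\delta$ is an interval of length at most $\delta/K$, then
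\[
\Bigl\|\sup_I|\Pi_m-u_m|\Bigr\|_p\le Cp^2\delta^{-3}\sqrt{K/n}.
\]
\end{lemma}

\begin{proof}
Let $y_j=P_j(z)/(\alpha_1\cdots\alpha_j)$ and $U_j=(y_j,y_{j-1})^T$, so $U_0=(1,0)^T$. The three-term recurrence reads
\[
U_j=(T_j+W_j)U_{j-1},\qquad T_j=\begin{pmatrix}z/\alpha_j&-\alpha_{j-1}/\alpha_j\\1&0\end{pmatrix}.
\]
Here $W_j$ depends on $b_j$ and $a_{j-1}^2-\alpha_{j-1}^2$. These matrices are independent and centered, with $\|W_j\|_{2p}\le Cp/\sqrt n$. Let $\bar U_j=T_j\cdots T_1U_0=(\bar y_j,\bar y_{j-1})^T$.

First take $z=x\in\cB_\delta$. Let $O_\theta$ be the linear map $(\cos\phi,\sin\phi)\mapsto(\sin(\phi+\theta),\sin\phi)$, which has bounded norm and inverse of norm $O(1/\delta)$. By \eqref{eq:phase}, $O_{\theta_j}^{-1}T_jO_{\theta_{j-1}}$ is the rotation by $\theta_j$ up to an error $O(1/(n\delta^2))$. Consequently, for $l\le j\le K$,
\begin{equation}\label{eq:wkb}
\|T_j\cdots T_l\|\le\frac C\delta,\qquad \bar y_{j-1}=\frac{\sin(\theta_1+\dots+\theta_j)}{\sin\theta}+O\Bigl(\frac K{n\delta^3}\Bigr).
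\end{equation}
The first bound extends to complex $z$ within $\delta/K$ of $\cB_\delta$. Indeed, expanding in the perturbation costs a factor of at most $(1+C/K)^K$.

For such $z$, the difference $U_j-\bar U_j=\sum_{l\le j}T_j\cdots T_{l+1}W_lU_{l-1}$ is a sum of martingale differences. By Burkholder's inequality, $e=\max_{j\le K}\|U_j-\bar U_j\|_{2p}$ satisfies
\[
e\le Cp^2\delta^{-1}\sqrt{K/n}\,(e+C/\delta).
\]
So $e\le Cp^2\delta^{-2}\sqrt{K/n}$. Next, $p_j=y_j\prod_{l\le j}\alpha_l/a_l$. The factors $\alpha_l/a_l$ are independent, with mean $1+O(1/n)$ and fluctuations $O(p/\sqrt n)$ in $L^{4p}$. The same martingale argument shows that their product is $1+O(p^2\sqrt{K/n})$ in $L^{4p}$.

Let $\bar\Pi_m$ be obtained from $\Pi_m$ by replacing $p_j$ with $\bar y_j$ and $a_j$ with $1$. Applying the above bounds with a fixed multiple of $p$, we obtain $\|\Pi_m(z)-\bar\Pi_m(z)\|_p\le Cp^2\delta^{-3}\sqrt{K/n}$. By the mean value property, $\sup_I|\Pi_m-\bar\Pi_m|$ is at most a constant times the average of $|\Pi_m-\bar\Pi_m|$ over the complex $\delta/K$-neighborhood of $I$. It therefore obeys the same bound. Finally, \eqref{eq:wkb} and the addition formulas for the sine give $\bar\Pi_m=u_m+O(K/(n\delta^4))$ on $\cB_\delta$.
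\end{proof}

\subsection{The linear term}

Let $\varphi$ be piecewise linear in $\theta$, equal to $1$ on $\cB_{2\delta}$ and to $0$ off $\cB_\delta$. Define
\[
f_m=\varphi u_m,\qquad X_m=\sqrt{\frac2{\beta n}}\sum_i\Bigl(w_i-\frac\beta2\Bigr)f_m(x_i).
\]
Then $|f_m|\le C/\delta$ and $\operatorname{Lip}f_m\le Cm/\delta^3$. For $a=1,2$ we claim that
\begin{equation}\label{eq:norm}
\int\varphi^au_m^2\,d\rho=\frac1\pi\int_0^\pi\varphi^a(1-\cos2\Phi_m)\,d\theta=1+O\Bigl(\delta+\frac K{n\delta^2}\Bigr).
\end{equation}
By \eqref{eq:phase} we may insert the factor $(m+1)^{-1}d\Phi_m/d\theta$ in the oscillating term, at the cost of the second error. Integration by parts then leaves $O(\delta)$, because $|\sin2\Phi_m|\le6(m+1)\delta$ on the support of $\varphi'$.

Let $\cT=\sqrt{2/(\beta n)}\sum_if_m(x_i)w_i\partial_{w_i}$. Integration by parts for the Gamma law, together with \eqref{eq:Pi}, gives
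\begin{equation}\label{eq:T}
\E[X_mF\mid x]=\E[\cT F\mid x],\qquad \cT\xi_m=\int f_m\Pi_m\,d\mu,\qquad \cT X_m=\frac2{\beta n}\sum_iw_if_m(x_i)^2 .
\end{equation}

\begin{proposition}\label{prop:lin}
If $\delta$ is fixed and $m=o(n)$, then $\limsup_n\E(\xi_m-X_m)^2\le C\delta$.
\end{proposition}

\begin{proof}
Take $K=\max(m,\sqrt n)$. We have $\E\xi_m^2\to1$. By \eqref{eq:riemann} and \eqref{eq:norm},
\[
\E X_m^2=\E\frac1n\sum_if_m(x_i)^2=1+O(\delta)+o(1),
\]
and likewise $\E\int f_mu_m\,d\mu=1+O(\delta)+o(1)$. Divide $\cB_\delta$ into intervals $I$ of length between $\delta/(2K)$ and $\delta/K$. By \eqref{eq:T}, \eqref{eq:muI} and Lemma \ref{lem:poly},
\[
\Bigl|\E[\xi_mX_m]-\E\int f_mu_m\,d\mu\Bigr|\le\frac C\delta\sum_I\|\mu(I)\|_2\Bigl\|\sup_I|\Pi_m-u_m|\Bigr\|_2\to0 .
\]
Expanding the square completes the proof.
\end{proof}

By stationarity, Proposition \ref{prop:lin} holds at every time, with the same weights in $X_{m,t}$ for all $t$.

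\section{Asymptotics}\label{sec:asym}

It suffices to prove Theorem \ref{thm:main} along subsequences. So there are three cases: $k=o(n)$; $k\asymp n$ with $n-k\to\infty$; and $n-k$ constant. The first two subsections treat the first case using the linearization. The next two treat the other cases by moving the eigenvalues along a profile. The last subsection proves Theorem \ref{thm:uniform}.

\subsection{The frozen range}

Let $\kappa=0$ and $m=2k+j$. Comparing $f_m(x_{i,0})$ and $f_m(x_{i,t})$ with $f_m(\gamma_i)$ gives, for all $t$,
\[
\|\xi_{m,t}-\xi_{m,0}\|_2\le2\|\xi_m-X_m\|_2+2\Bigl(\frac1n\sum_i\E\bigl(f_m(x_i)-f_m(\gamma_i)\bigr)^2\Bigr)^{1/2}.
\]
Each summand is at most $C_\delta\,\E\min(1,k^2|x_i-\gamma_i|^2)$. By (CLT) this tends to zero, uniformly for $i/n$ in compact subsets of $(0,1)$. Letting $n\to\infty$ and then $\delta\to0$ proves part (i).

\subsection{The crossover}

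Let $k=o(n)$ and $0<\kappa\le\infty$, so that $k\to\infty$. Fix $\delta$. Extend $\Phi=\Phi_{2k}$ from $\cB_{\delta/2}$ to a $C^1$ function on $\R$ with $|\Phi'|\le C_\delta k$. By \eqref{eq:phase}, on $\cB_{\delta/2}$,
\begin{equation}\label{eq:Phi}
\Phi'(x)=-\frac k{\sin\theta}(1+o(1)),\qquad \Phi_{2k+j}=\Phi+j\theta+o(1).
\end{equation}
The integration by parts used for \eqref{eq:norm} also shows that
\begin{equation}\label{eq:RL}
\int h(\theta)e^{2\ii\Phi}\,d\theta\to0
\end{equation}
for every fixed continuous $h$ supported in $[\delta,\pi-\delta]$. Put $e_i=e^{\ii\Phi(x_i)}$ and $d(\theta)=\exp(-\kappa^2/(2\beta\sin^4\theta))$, with $d=0$ if $\kappa=\infty$.

\begin{lemma}\label{lem:phases}
Let $\gamma_i,\gamma_l\in\cB_\delta$, with $|\gamma_i-\gamma_l|$ bounded below. Then $e_i$ and $e_i\bar e_l$ are fast, and
\[
\E e_i=e^{\ii\Phi(\gamma_i)}d(\vartheta_i)+o(1),\qquad \E[e_i\bar e_l]=\E e_i\,\E\bar e_l+o(1).
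\]
\end{lemma}

\begin{proof}
Let $F$ be either function. If $\kappa<\infty$, then \eqref{eq:Phi} gives
\[
\Phi(x_i)-\Phi(\gamma_i)=-\frac{\kappa}{\sqrt\beta\sin^2\vartheta_i}\,Y_i+o(1)
\]
in probability, and the expectations follow from (CLT). For polynomial $g$ we have $\|v_gF\|_2=O(k/n)$, so Lemma \ref{lem:criterion}(b) applies.

If $\kappa=\infty$, let $g$ be the profile with parameters $(\gamma_i,n^{-1/2},\eta_*)$, so that $L\asymp\log n$. By (R) and \eqref{eq:profile}, $g(x_i)\to1$ and $g(x_l)\to0$ in probability. Hence
\[
v_gF=-\frac{\ii k}{n\sin\vartheta_i}(F+o(1)),
\]
with the error small in $L^2$. For $G\in\cS_d$, by \eqref{eq:ibp}, \eqref{eq:grad} and Lemma \ref{lem:profile},
\[
|\E[Gv_gF]|\le\|\zeta_g\|_2+\|v_gG\|_1\le C_d/\sqrt L .
\]
Therefore $|\E[FG]|\le C_d\,n/(k\sqrt{\log n})+o(1)\to0$, uniformly in $G$. Taking $G=1$ gives the expectations.
\end{proof}

Condition on the eigenvalue path. A fixed linear combination of the $X_{2k+j,t}$ is then a sum of the independent variables $w_i-\beta/2$ with coefficients $O_\delta(n^{-1/2})$. Up to $o(1)$, its conditional characteristic function is the Gaussian one determined by the covariances
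\[
V=\frac1n\sum_if_{2k+j}(x_{i,t})f_{2k+j'}(x_{i,t'}).
\]
If $t=t'$, then \eqref{eq:riemann}, \eqref{eq:Phi} and \eqref{eq:RL} give $V\to\frac1\pi\int\varphi^2\cos((j-j')\theta)\,d\theta$ in probability. If $t\ne t'$, then by (R) and \eqref{eq:Phi},
\[
V=\frac1n\sum_i\frac{\varphi(\gamma_i)^2}{2\sin^2\vartheta_i}\Re\Bigl(e^{\ii(j-j')\vartheta_i}e_{i,t}\bar e_{i,t'}-e^{\ii(j+j')\vartheta_i}e_{i,t}e_{i,t'}\Bigr)+o(1).
\]
By Lemmas \ref{lem:indep} and \ref{lem:phases}, the two products have means $d(\vartheta_i)^2+o(1)$ and $e^{2\ii\Phi(\gamma_i)}d(\vartheta_i)^2+o(1)$. By the same lemmas, each product is asymptotically uncorrelated with its counterpart at an index $l$ with $|\gamma_i-\gamma_l|$ bounded below. So the variance of the sum tends to zero. The means form Riemann sums of functions with Lipschitz constant $o(n)$, and the second sum vanishes by \eqref{eq:RL}. Thus, in probability,
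\[
V\to\frac1\pi\int_0^\pi\varphi^2\cos((j-j')\theta)\,d(\theta)^2\,d\theta .
\]
Let $\delta\to0$ and use Proposition \ref{prop:lin}. This proves part (ii), and part (iii) when $k=o(n)$.

\subsection{The middle of the matrix}

Now let $k\ge cn$ and $\ell=n-k\to\infty$. Write $\alpha=\alpha_k=\sqrt{\ell/n}$, and assume that $\alpha\to\alpha_\infty\in[0,1)$. In this subsection $\boldsymbol\xi=(\xi_{2k+j})_{j\in\Z}$. We show that moving the eigenvalues rotates the Fourier modes of $\boldsymbol\xi$. Define
\[
\tau(z)=\msc(\alpha_\infty z)-\alpha_\infty\msc(z),\qquad \sigma(z)=-\frac{\tau(z)}{\sqrt{z^2-4}},
\]
where $\msc(0)=\ii$. For fixed $L\geq1$ and $E\in(-2,2)$, let $\eta_0=e^{-L}\eta_*$ and
\[
\omega_E(\theta)=\frac{4\sin\theta}L\int_{\eta_0}^{\eta_*}\Im\frac{\sigma(E+\ii\eta)}{2\cos\theta-E-\ii\eta}\,d\eta .
\]
Let $\Omega_E$ be the convolution operator on $\ell^2(\Z)$ with Fourier multiplier $\ii\omega_E$. It is real and antisymmetric, and its kernel decays exponentially.

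\begin{lemma}\label{lem:rotate}
Let $g$ be the profile with parameters $(\alpha E,\alpha\eta_0,\alpha\eta_*)$. For every finitely supported sequence $h$, we have $v_g\langle h,\boldsymbol\xi\rangle-\langle h,\Omega_E\boldsymbol\xi\rangle\to0$ in every $L^p$.
\end{lemma}

\begin{proof}
With $z=E+\ii\eta$, we have $v_g=L^{-1}\Im\int_{\eta_0}^{\eta_*}\frac\alpha n\cD_{\alpha z}\,d\eta$. All errors below are in every $L^p$, and are uniform in $\eta\in[\eta_0,\eta_*]$.

Let $\hat J=J/\alpha$, $\hat a_j=a_j/\alpha$, $\hat R=(\hat J-z)^{-1}$ and $\epsilon=\sqrt{2/(\beta\ell)}$. Define
\[
r_{2j-1}=\hat R_{j,j},\qquad r_{2j}=\hat a_j\hat R_{j,j+1}.
\]
For $j-k$ bounded, $\tau_j(\alpha z)=\tau_k(\alpha z)+O(1/\alpha)$. Since $\epsilon n\alpha\asymp\sqrt n$, formula \eqref{eq:dx} gives, for $m-2k$ bounded,
\begin{equation}\label{eq:rot1}
\frac\alpha n\cD_{\alpha z}\xi_m=-\frac{2\tau_k(\alpha z)}{n}\cdot\frac{r_{m+1}-r_{m-1}}\epsilon\,(1+o(1))+O(n^{-1/2}).
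\end{equation}
The factor $1+o(1)$ is $\hat a_{m/2}$ for even $m$ and $1$ for odd $m$.

Deleting $a_k$ from $J$ is a perturbation of rank two. The lower block that results, divided by $\alpha$, has the law of $J$ in dimension $\ell$. So (LL), applied in dimensions $n$ and $\ell$, gives $\tau_k(\alpha z)/n\to\tau(z)$.

Extend $\hat J$ by zero to $\ell^2(\Z)$, and let $J^0$ be the Jacobi matrix with diagonal $0$ and off-diagonal $1$. Its resolvent is $R^0_{j,l}=cu^{|j-l|}$, where
\[
u=-\msc(z),\qquad |u|<1,\qquad c=\frac1{u-u^{-1}}=-\frac1{\sqrt{z^2-4}}.
\]
The entries of $W=\hat J-J^0$ are
\[
W_{j,j}=\epsilon\xi_{2j-1},\qquad W_{j,j+1}=\tfrac\epsilon2\xi_{2j}+O(|j-k|/\ell).
\]
This holds for all $j\in\Z$, because $k\ge c\ell$. In the expansion $\hat R=R^0-R^0WR^0+R^0W\hat RWR^0$, the last term has entries $O(1/\ell)$ near $(k,k)$. Indeed, $\|\hat R\|\le1/\eta$, and $W$ applied to a column of $R^0$ with index near $k$ has norm $O(\epsilon)$. Collecting the linear terms,
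\[
r_m=r_m^0-\epsilon c^2\sum_lu^{|m-l|}\xi_l+O(1/\ell),
\]
where $r^0_m$ is $c$ for odd $m$ and $cu$ for even $m$. For even $m$, the coefficient of $\xi_m$ is $\frac\epsilon2\bigl(cu-c^2(1+u^2)\bigr)=-\epsilon c^2$, the term $cu$ coming from the factor $\hat a_j$.

Substituting in \eqref{eq:rot1},
\[
\frac\alpha n\cD_{\alpha z}\xi_m=2\sigma(z)\bigl((R^0\xi)_{m+1}-(R^0\xi)_{m-1}\bigr)+o(1).
\]
The operator on the right has an odd kernel and multiplier $4\ii\sigma(z)\sin\theta/(2\cos\theta-z)$. Take the imaginary part of the kernel and integrate in $\eta$.
\end{proof}

The function $\sigma$ is Lipschitz on $\cB_\delta+\ii[0,\eta_*]$. Its boundary value is real, with
\[
\sigma(E)=-\frac{\sqrt{4-\alpha_\infty^2E^2}-\alpha_\infty\sqrt{4-E^2}}{2\sqrt{4-E^2}}\le-\frac{1-\alpha_\infty}2 .
\]
It follows that, for $E=2\cos\theta_0\in\cB_\delta$,
\begin{equation}\label{eq:omega}
\omega_E(\theta_0)=4\sigma(E)\sin\theta_0+O_\delta(1/L),\qquad \|\omega_E\|_{L^2(0,\pi)}\le C_\delta/L .
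\end{equation}
The second bound uses $|\omega_E(\theta)|\le C_\delta L^{-1}\log(1+|2\cos\theta-E|^{-1})$.

\begin{proposition}\label{prop:middle}
Let $f$ be a finitely supported real sequence, and let $Y=\langle f,\boldsymbol\xi\rangle$. Then $e^{\ii Y}$ is fast.
\end{proposition}

\begin{proof}
Fix $\delta$ and then a large $L$. By \eqref{eq:omega}, continuity and compactness, we can partition $[\delta,\pi-\delta]$ into finitely many intervals $I_r$ and choose $E_r\in\cB_\delta$ so that $|\omega_{E_r}|\ge c_\delta$ on $I_r$. Here $c_\delta>0$ does not depend on $L$. Write $\Omega_r,g_r,v_r,\zeta_r$ for the objects attached to $E_r$.

Define real sequences $h_r$ by their Fourier transforms, $\hat h_r=\hat f\,\mathbf 1_{\pm I_r}/(\ii\omega_{E_r})$. They are orthogonal, $\sum_r\|h_r\|^2\le C_\delta$, and $\|\sum_r\Omega_rh_r-f\|\le C\sqrt\delta$. Replace them by finitely supported approximations that satisfy the last two bounds and $\sum_{r\ne r'}|\langle h_r,h_{r'}\rangle|\le1$. For vectors $y_r$ in any Hilbert space we then have
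\begin{equation}\label{eq:gram}
\sum_{r,r'}\langle h_r,h_{r'}\rangle\langle y_r,y_{r'}\rangle\le C_\delta\max_r\|y_r\|^2 .
\end{equation}
None of these choices depends on $n$.

Put $F_r=\langle h_r,\boldsymbol\xi\rangle$. For $G\in\cS_d$ and $0\le y\le1$, apply \eqref{eq:ibp} to $F_rGe^{\ii yY}$ and sum over $r$:
\begin{equation}\label{eq:stein}
\E\Bigl[Ge^{\ii yY}\Bigl(\sum_rv_rF_r+\ii y\sum_rF_rv_rY\Bigr)\Bigr]=\E\Bigl[e^{\ii yY}\Bigl(G\sum_rF_r\zeta_r-\sum_rF_rv_rG\Bigr)\Bigr].
\end{equation}

\emph{The left side.} By Lemma \ref{lem:rotate} and antisymmetry, $\sum_rv_rF_r=-Y+O(\sqrt\delta)+o(1)$ in $L^2$. Also
\[
\sum_rF_rv_rY=\sum_r\langle h_r,\boldsymbol\xi\rangle\langle\Omega_r^Tf,\boldsymbol\xi\rangle+o(1).
\]
The $\xi_{2k+j}$ converge with their moments to independent standard Gaussians. So the mean of this quadratic form tends to $\sum_r\langle\Omega_rh_r,f\rangle=\|f\|^2+O(\sqrt\delta)$. Its limiting variance is at most
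\[
2\sum_{r,r'}\langle h_r,h_{r'}\rangle\langle\Omega_r^Tf,\Omega_{r'}^Tf\rangle\le C_\delta/L^2,
\]
by \eqref{eq:gram} and \eqref{eq:omega}.

\emph{The right side.} Form $J'$ from $J$ by resampling the finitely many entries on which the $F_r$ depend. It has the law of $J$ and is independent of the $F_r$. The difference $J-J'$ has bounded rank, and trace norm $O(n^{-1/2})$ in every $L^p$. So resampling changes $s(\alpha z)$ by $O(n^{-3/2}\alpha^{-2})$ and $s'(\alpha z)$ by $O(n^{-3/2}\alpha^{-3})$. By \eqref{eq:zetaz} and (LL), $\zeta_r$ is bounded in every $L^p$ and changes by $O(\ell^{-1/2})$. By interlacing, $\frac1n\sum_ig_r(x_i)g_{r'}(x_i)$ changes by $O(1/n)$.

We may therefore treat these statistics as independent of the $F_r$, with error $o(1)$. Then \eqref{eq:gram} and Lemma \ref{lem:profile} give
\[
\E\Bigl(\sum_rF_r\zeta_r\Bigr)^2+\E\,\frac1n\sum_i\Bigl(\sum_rF_rg_r(x_i)\Bigr)^2\le\frac{C_\delta}L+o(1).
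\]
By Cauchy--Schwarz and \eqref{eq:grad}, the right side of \eqref{eq:stein} is at most $C_{\delta,d}/\sqrt L+o(1)$ in absolute value.

Thus $\phi(y)=\E[Ge^{\ii yY}]$ satisfies
\[
\bigl|\phi'(y)+y\|f\|^2\phi(y)\bigr|\le C\sqrt\delta+C_{\delta,d}/\sqrt L+o(1),
\]
uniformly in $y\in[0,1]$ and $G\in\cS_d$. Let $n\to\infty$, then $L\to\infty$, then $\delta\to0$. We obtain $\E[Ge^{\ii Y}]=e^{-\|f\|^2/2}\,\E G+o(1)$ uniformly in $G$.
\end{proof}

With Lemma \ref{lem:indep}, this proves part (iii) when $k\asymp n$ and $n-k\to\infty$.

\subsection{The bottom corner}

Fix $\ell\ge2$. The joint law of the variables $\sqrt n\,b_j$ for $j>n-\ell$ and $\log(\sqrt n\,a_j)$ for $n-\ell\le j<n$ does not depend on $n$. Let $F$ be a smooth compactly supported function of them, and let $\cK$ be the event that they lie in its support. Such functions are dense in $L^2$. By Lemma \ref{lem:indep}, the remaining case of Theorem \ref{thm:main} follows once we show that $F$ is fast.

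Put $\Psi_i=\sum_{j\ge n-\ell}\psi_i(j)^2$, so that $\sum_i\Psi_i=\ell+1$. We first show that the weights do not reveal which eigenvectors are large at the bottom of the matrix.

\begin{lemma}\label{lem:bottom}
$\E\max_i\E_x[\Psi_i\mathbf 1_\cK]\to0$.
\end{lemma}

\begin{proof}
Fix $K\geq1$. The indices with $\sqrt n|x_i|>K$ contribute at most
\[
K^{-2}\sum_{j\ge n-\ell}\E\bigl[n(J^2)_{j,j}\bigr]\le C/K^2 .
\]
Let $\mu_i^*=\psi_i(n)^2$ and $\mu^*=\sum_i\mu_i^*\delta_{x_i}$. If $\sqrt n|x_i|\le K$, then solving the eigenvector equation from the bottom gives $\Psi_i\le C_K\mu_i^*$ on $\cK$. By (R), it suffices to prove that
\begin{equation}\label{eq:bottomgoal}
\E_x\bigl[\mu_i^*\mathbf 1_\cK\mathbf 1\{|x_i-\gamma_i|\le n^{-3/4}\}\bigr]\to0,
\end{equation}
uniformly in $w$ and in $i$ with $\sqrt n|\gamma_i|\le K+1$.

Let $g$ be the profile with parameters $(\gamma_i,n^{-3/4},n^{-1/2})$, so $L=\frac14\log n$, and let $\tilde g$ be its conjugate. The residue of $R_{1,n}$ at $x_l$ gives $\psi_l(1)\psi_l(n)=a_1\cdots a_{n-1}/P_n'(x_l)$. Hence $\mu^*_l$ is proportional to $e^{U_l}$, where
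\[
U_l=-\log w_l-2\sum_{j\ne l}\log|x_l-x_j|,\qquad \frac1n\cD_zU_l=\frac{2s(z)}{x_l-z}-\frac2{n(x_l-z)^2}.
\]
By (LL) and $\msc(z)=\ii+O(|z|)$, integration over $z=\gamma_i+\ii\eta$ yields
\[
\bigl\|\max_l|v_{\tilde g}U_l+2g(x_l)|\bigr\|_2\le C_Kn^{-1/4}.
\]
This error does not depend on $w$. Since also $|\tilde gg'|/n\le Cn^{-1/4}$, we get
\[
v_{\tilde g}\int g\,d\mu^*=-2\Var_{\mu^*}(g)+O(n^{-1/4})\quad\text{in }L^2 .
\]
By \eqref{eq:ibp} and Lemma \ref{lem:profile}, $\E_x\Var_{\mu^*}(g)\le C_K/\sqrt L$ for every $w$.

On $\cK$, the second moment of $\sqrt n(x-\gamma_i)$ under $\mu^*$ is at least $na_{n-1}^2\ge c$, and its fourth moment is bounded. By the Paley--Zygmund inequality, $\mu^*(\sqrt n|x-\gamma_i|\ge c')\ge c'$ for some constant $c'>0$. By \eqref{eq:profile}, $g=O(1/L)$ on this set, while $g(x_i)\ge1-1/L$ on the event in \eqref{eq:bottomgoal}. So $\Var_{\mu^*}(g)\ge c'\mu_i^*/4$ on that event, which proves \eqref{eq:bottomgoal}.
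\end{proof}

We now check condition (a) of Lemma \ref{lem:criterion}. Let $Q$ be a monomial in the $Z_m$. Resampling the entries on which $F$ depends changes each $\tr J^a$, and hence $Q$, by $O(n^{-1/2})$ in $L^2$. So $\E[FQ]-\E F\,\E Q\to0$.

The variables $\log w_i$ are independent with a common log-concave law, so they satisfy a Poincar\'e inequality with a constant independent of $n$ \cite{Bobkov}. By \eqref{eq:dw}, and since $S_n$ does not depend on $w$, we have $|w_i\partial_{w_i}F|\le C\Psi_i\mathbf 1_\cK$. Hence
\[
\Var\bigl(\E_x[FQ]\bigr)\le C\,\E\sum_i\E_x[Q^2\Psi_i]\,\E_x[\Psi_i\mathbf 1_\cK]\le C(\ell+1)\,\E Q^2\;\E\max_i\E_x[\Psi_i\mathbf 1_\cK]\to0 .
\]
So $F$ is fast, and Theorem \ref{thm:main} is proved. \qed

\subsection{Uniform estimates}

Put $\Lambda=\log n$, $\delta=\Lambda^{-2}$ and $K=2n\Lambda^{-40}$, and fix $D$. Call $x$ \emph{good} if it satisfies the bounds in (R). For good $x$ we have $|x_i-\gamma_i|\le C\Lambda/(n\delta)$ if $\gamma_i\in\cB_{\delta/2}$, and $x_i\notin\cB_\delta$ otherwise. For $m\le K$, the functions $f_m$, $f_m^2$ and $f_mu_m$ have Lipschitz constants at most $CK\delta^{-4}$. So for each such function $f$ and all $i$,
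\begin{equation}\label{eq:good}
|f(x_i)-f(\gamma_i)|\le\Lambda^{-20}.
\end{equation}

\begin{proposition}\label{prop:tail}
For large $n$ and all $m\le K$, $\P(|\xi_m-X_m|>\Lambda^{-1/4})\le2n^{-D}$.
\end{proposition}

\begin{proof}
For good $x$, \eqref{eq:good} and \eqref{eq:norm} show that the averages of $f_m^2$ and $f_mu_m$ over the eigenvalues are $1+O(\delta)$. By Bernstein's inequality the same is true of $\cT X_m$ and $\int f_mu_m\,d\mu$, outside an event of conditional probability $e^{-\sqrt n}$. Lemma \ref{lem:poly} with $p=2\Lambda^4$ gives $\sup_{\cB_\delta}|\Pi_m-u_m|\le\delta^2$ outside an event of probability $ne^{-2\Lambda^4}$. By \eqref{eq:T}, outside an event of probability $e^{-\Lambda^4}$,
\begin{equation}\label{eq:TT}
x\text{ good}\quad\Longrightarrow\quad \cT\xi_m=1+O(\delta),\qquad \cT X_m=1+O(\delta).
\end{equation}

Let $b=\Lambda^{3/2}$. For $|y|\le10b$, the explicit Gaussian and $\chi$ densities give $\E e^{y\xi_m}\le2e^{y^2/2}$. For good $x$ we also have $\E[e^{yX_m}\mid x]\le e^{2y^2}$. Define
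\[
\phi(y)=\E\bigl[\mathbf 1\{x\text{ good}\}\,e^{(y-b)X_m+b\xi_m}\bigr],\qquad 0\le y\le b .
\]
By \eqref{eq:T} and \eqref{eq:TT},
\begin{align*}
\phi'(y)&=\E\bigl[\mathbf 1\{x\text{ good}\}\bigl((y-b)\cT X_m+b\cT\xi_m\bigr)e^{(y-b)X_m+b\xi_m}\bigr]\\
&\ge(y-C\delta b)\phi(y)-e^{-\Lambda^4/5}.
\end{align*}
On the exceptional event we used H\"older's inequality, the exponential moments above, and $\int|\Pi_m|\,d\mu\le2\|J\|_{\mathrm{op}}$.

Integrate this inequality, using $\phi(b)\le2e^{b^2/2}$ and $\delta b^2=\Lambda$. We get $\phi(0)\le3e^{C\Lambda}$. By Markov's inequality,
\[
\P\bigl(x\text{ good},\ \xi_m-X_m>\Lambda^{-1/4}\bigr)\le3e^{C\Lambda-\Lambda^{5/4}}.
\]
The other tail follows on replacing $\xi_m,X_m,\cT$ by their negatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
If $x_0$ and $x_t$ are good, then by \eqref{eq:good} and Bernstein's inequality, $|X_{m,t}-X_{m,0}|\le\Lambda^{-1/4}$ outside an event of conditional probability $e^{-\Lambda^2}$. Combining this with Proposition \ref{prop:tail}, for every $D$ and large $n$,
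\begin{equation}\label{eq:fixedt}
\sup_{t\ge0}\P\Bigl(\max_{m\le K}|\xi_{m,t}-\xi_{m,0}|>3\Lambda^{-1/4}\Bigr)\le n^{-D}.
\end{equation}
The operator norm of a tridiagonal matrix is at most three times its largest entry in absolute value. This proves the first assertion.

Now let $\beta>1$ and fix $2<p<1+\beta$. We first bound the inverse gaps. Let $u=x_{i+1}-x_i$ and $\partial=\sum_{j>i}\partial_{x_j}$. Then $\partial u=1$ and $\partial H\le\frac{\beta n}2\sum_j|x_j|-\beta/u$. Integrating $u^{1-p}$ by parts gives
\[
(1+\beta-p)\,\E u^{-p}\le\frac{\beta n}2\,\E\Bigl[u^{1-p}\sum_j|x_j|\Bigr].
\]
There is no boundary term, and the left side is finite, because $p<1+\beta$. By H\"older's inequality, $\|u^{-1}\|_p\le Cn^2$.

Heine's formulas \cite[Section 2.2]{Szego} state that $N_j=D_{j+1}/D_j$, where
\[
D_j=\sum_{|\mathcal I|=j}\ \prod_{i\in\mathcal I}q_i^2\prod_{i<l\in\mathcal I}(x_i-x_l)^2,
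\]
and that $S_j$ is the mean of $\sum_{i\in\mathcal I}x_i$ under these weights. The logarithmic derivative of each term in any $x_i$ is at most $2n$ divided by the smallest gap. Therefore
\[
|\nabla\xi_m|\le n^C\bigl(1+\max_i|x_i|\bigr)\Bigl(1+\max_i\frac1{x_{i+1}-x_i}\Bigr).
\]
Decreasing $p$ slightly, we have $\|\nabla\xi_m\|_p\le n^C$ with $p>2$.

The process is reversible and does not collide. Apply It\^o's formula to it and to its time reversal, and subtract, as in Lyons and Zheng \cite{LZ}. The drifts cancel, and $\xi_{m,t}-\xi_{m,t'}$ is half the difference of two martingale increments, each with quadratic variation $\frac8{\beta n}\int_{t'}^t|\nabla\xi_m|^2$. Burkholder's inequality gives
\[
\|\xi_{m,t}-\xi_{m,t'}\|_p\le n^C|t-t'|^{1/2}.
\]
By Kolmogorov's criterion, a H\"older seminorm of $\xi_m$ on $[0,T]$, of some fixed positive exponent, has $L^p$ norm at most $C_Tn^C$. So for large $C'$, the oscillations of all the $\xi_m$ on time intervals of length $n^{-C'}$ tend to zero in probability, uniformly. It remains to apply \eqref{eq:fixedt} on a grid of this mesh, with $D>C'$.
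\end{proof}

\end{document}
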